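# Optimal Bandit Learning in Monotone Games with Many Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many rounds of payoff feedback are needed before no player of a convex monotone game can gain more than $\varepsilon$ by deviating. For smooth games with $N$ players and $d$-dimensional unit balls as action sets, we give a decoupled no-regret algorithm that needs $d^2\varepsilon^{-3}\,\mathrm{polylog}(Nd/\varepsilon)$ rounds. We then prove that, among bounds polylogarithmic in $N$, the factor $d^2\varepsilon^{-3}$ is optimal up to logarithms, even for centralized algorithms that observe exact payoffs. Thus the rate $T^{-1/2}$ of single-player bandit convex optimization is unattainable in large monotone games, already with scalar actions. For zero-sum polymatrix games with a fixed number of actions, the algorithm needs $\varepsilon^{-2}\,\mathrm{polylog}(N/\varepsilon)$ rounds.

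## 1 Introduction

Traffic networks and electricity markets involve very many participants, each of whom sees little beyond her own cost. An equilibrium is a credible prediction for such a system only if it can be learned from this information in a time that barely grows with the population. We determine that time, up to logarithmic factors, for large smooth monotone games.

### 1.1 Literature review

Tatarenko and Kamgarpour [1] showed that a payoff-based no-regret algorithm can converge to a Nash equilibrium when the game is merely monotone. Their convergence result is asymptotic. With parameters that ensure convergence, their average regret is about $T^{-1/4}$ for interior comparators and $T^{-1/6}$ for boundary ones. They asked for better rates and for the dependence on dimension.

Rates for strongly monotone games appear in [2, 3]. Dong, Wang and Yu [4] obtain the rate $T^{-1/4}$ in a Bregman divergence tied to the curvature of the costs, and $T^{-1/6}$ for linear costs. These bounds control sums over the players and grow polynomially with $N$. Likewise, the reduction from regret to equilibrium in zero-sum polymatrix games loses a factor $N$ in accuracy [5]. Large populations have been treated under mean-field symmetry [6], which we do not assume.

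For two-player bilinear games, [7, 8] study anytime last-iterate convergence, where the rate is $T^{-1/4}$. Our question is different: the accuracy is prescribed, and we count the rounds needed to reach it. In general games with many players, approximate correlated equilibria need only logarithmically many payoff queries [9], while approximate Nash equilibria need exponentially many [10].

For one player, the rates $T^{-1/4}$ of [11] and $T^{-1/3}$ of [12] have been improved to $T^{-1/2}$ [13], most recently with a factor $d^{3/2}$ [14]. Averaging transfers this rate to two-player zero-sum games. It is natural to expect the same for all monotone games.

Our proofs use several earlier ideas:

- Ellipsoidal sampling comes from [15, 12].
- Accumulating regularizers centered at successive estimates is the recursive regularization of Allen-Zhu [16], developed for monotone problems in [17, 18].
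- Regularizers of the shape $r\log(1+r/\tau)$ are used in parameter-free online learning [19].
- The lower bound uses Rubinstein's theorem [10], which builds on [20]. Concealing a linear signal behind curvature also underlies the single-player bound of [21].

### 1.2 Contribution

To our knowledge, the following results are new.

- We give a payoff-based algorithm after which *every* player of a monotone game is within $\varepsilon$ of a best response, in a number of rounds polylogarithmic in $N$ (Theorem 1). It plays feasible actions and uses neither communication nor common randomness.
- The same algorithm has average regret at most $\varepsilon$ against arbitrary opponents (Theorem 2).
- We prove a matching lower bound in both $d$ and $\varepsilon$ for smooth games (Theorem 3).

Section 2 sets up the problem and Section 3 describes the algorithm. Sections 4–6 prove the three theorems, and Section 7 concludes.

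### 1.3 Notations

We write $[N]=\{1,\dots,N\}$ and $x_+=\max(x,0)$. The Euclidean norm is $\|\cdot\|$. The letter $C$ denotes an absolute constant that may change between occurrences, and $\tilde O$ hides logarithmic factors. Total variation distance is denoted by $\mathrm{TV}$.

## 2 Background and problem setup

Player $i\in[N]$ has an action set $A^i\subset\mathbb R^d$ and a cost $J^i$ on $A=\prod_iA^i$. The pseudo-gradient is $M=(M^i)_i$, where $M^i=\nabla_{a^i}J^i$.

**Definition 1.** A product distribution $\pi$ on $A$ is an *$\varepsilon$-Nash equilibrium* if $\mathrm E_{a\sim\pi}[J^i(a)-J^i(b,a^{-i})]\le\varepsilon$ for all $i$ and all $b\in A^i$.

**Definition 2.** Under *payoff information*, the players choose $a(t)$ simultaneously, and player $i$ observes only a number $\hat J^i(t)$. Given the past and $a(t)$, this number has mean $J^i(a(t))$ and second moment at most $2$. Payoffs are *exact* if $\hat J^i(t)=J^i(a(t))$.

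### 2.1 Convex monotone games

**Assumption 1.** Each $A^i$ is a compact convex subset of the unit ball with nonempty interior, and player $i$ knows a $\nu$-self-concordant barrier $R^i$ for it, with $\nu\ge1$. Each $J^i:A\to[-1,1]$ is continuous, and is convex and differentiable in $a^i$. The map $M$ is continuous.

**Assumption 2.** $\langle M(a)-M(b),a-b\rangle\ge0$ for all $a,b\in A$.

Let $L\in[0,\infty]$ be a known bound on the Lipschitz constant of each $M^i$ in the player's *own* action. No quantitative regularity in the other players' actions is required.

### 2.2 Examples

**Example 1.** Let $\mathcal G(N,d)$ be the class of games satisfying Assumptions 1 and 2 in which every $A^i$ is the unit ball and $M$ is $1$-Lipschitz. Here $L=1$, and the barrier $-\log(1-\|x\|^2)$ has $\nu=1$.

**Example 2.** Take the mixed extension of a zero-sum polymatrix game with $k$ actions per player and each player's total cost in $[-1,1]$. Differentiating $\sum_iJ^i\equiv0$ twice along a segment gives Assumption 2 with equality. Here $d=k-1$, $\nu=k$ and $L=0$. Drawing pure actions and observing their costs satisfies Definition 2.

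## 3 Proposed Learning Algorithm

Monotonicity is a single inequality summed over the players, so the usual analysis makes only the average player nearly optimal. Our algorithm works in stages. In each stage, every player adds a weak regularizer with a sharp minimum at her latest estimate. The error of a stage is proportional to the *sum* of the players' distances to a regularized equilibrium. This sum therefore decreases geometrically, and after about $\log N$ stages every term in it is small.

### 3.1 Decoupled learning with accumulated regularizers

We omit the index $i$ when one player is considered. For interior points, put
$$\|v\|_x=\langle\nabla^2R(x)v,v\rangle^{1/2},\qquad \rho(x,y)=\min\{1,\|y-x\|_x\},$$
and let $\|\cdot\|_x^*$ be the dual norm. The standard barrier properties (B1)–(B3) are listed in Appendix C. By (B1),
$$\rho(y,x)\le2\rho(x,y),\qquad \rho(x,z)\le2\rho(x,y)+2\rho(y,z).\tag{1}$$

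Fix an accuracy $\varepsilon\in(0,1)$ and a failure probability $p\in(0,1)$. Choose a small absolute constant $c_0$, then a large one $C_0$, and an integer
$$\Lambda\ge C_0\log\frac{2Nd\nu}{\varepsilon p}.$$
The players need no other knowledge of $N$. Set
$$\eta=\frac{\varepsilon}{16\nu\Lambda},\qquad \kappa=\frac{\eta}{64\Lambda^2},\qquad \vartheta=\frac{c_0}{\Lambda},\qquad \tau=e^{-\Lambda}.$$
Choose $\delta\in[\vartheta^2\kappa/4,\,1/2]$ with $\min\{L\delta^2,4\delta\}\le\vartheta^2\kappa$, and set
$$V=\frac{20d^2}{\delta^2},\qquad \alpha=\frac{\vartheta^2\kappa^2}{V},\qquad n=\lceil8\Lambda/\alpha\rceil,\qquad T=\Lambda n.$$
The choice of $\Lambda$ ensures $\tau\le\vartheta^2\kappa$. The constants $C$ in the proofs of Sections 3–5 do not depend on $c_0$ or $C_0$.

The regularizer centered at an interior point $c$ is
$$P_c(x)=\int_0^{\|x-c\|_c}\varphi(r)\,dr,\qquad \varphi(r)=(1-2r)_+^2\log(1+r/\tau).$$
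Let $z$ have density proportional to $(1-\|z\|^2)^2$ on the unit ball. Equivalently, $z$ consists of the first $d$ coordinates of a uniform unit vector in $\mathbb R^{d+6}$.

**Algorithm 1.** Choose any interior point $c_1$. For $k=1,\dots,\Lambda$:

1. Set $\Psi=\eta R+\kappa\sum_{j\le k}P_{c_j}$ and $v=0$.
2. Repeat for $n$ rounds, or indefinitely if $k=\Lambda$:
   - Compute $\mu=\arg\min_x\{\langle v,x\rangle+\Psi(x)\}$.
   - Draw $z$, play $a=\mu+\delta\nabla^2R(\mu)^{-1/2}z$, and observe $\hat J$.
   - Form $\tilde m=\dfrac{4\hat J}{\delta(1-\|z\|^2)}\nabla^2R(\mu)^{1/2}z$.
   - Set $m=\tilde m$ if $\|\tilde m\|_\mu^*\le\kappa/(400\alpha)$, and $m=0$ otherwise.
   - Replace $v$ by $(1-\alpha)v+\alpha m$.
3. Set $c_{k+1}=\arg\min_x\{\langle v,x\rangle+\Psi(x)\}$.

All actions are feasible by (B1). For a joint iterate $x$, let $\pi_x$ be the product law of the played actions, and define $G(x)=\mathrm E_{a\sim\pi_x}M(a)$.

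### 3.2 Gradient estimator properties

Write $\mathrm E_t$ for expectation given the history before round $t$.

**Proposition 1.** *Under Assumption 1, and for any behavior of the other players, the vector $g=\mathrm E_tM^i(a(t))$ satisfies*
$$\|\mathrm E_tm-g\|_\mu^*\le400\vartheta^2\kappa,\qquad \mathrm E_t(\|m\|_\mu^*)^2\le V,\qquad |\mathrm E_t\langle M^i(a),a^i-\mu\rangle|\le\vartheta^2\kappa.\tag{2}$$
*Under Assumptions 1 and 2, all $x,y\in\mathrm{int}A$ satisfy*
$$\langle G(x)-G(y),x-y\rangle\ge-4\vartheta^2\kappa\sum_i\rho(x^i,y^i),\tag{3}$$
$$\mathrm{TV}(\pi_x,\pi_y)\le\frac{Cd}{\delta}\sum_i\rho(x^i,y^i).\tag{4}$$

*Proof.* The density of $z$ vanishes on the sphere and has logarithmic gradient $-4z/(1-\|z\|^2)$. Integration by parts gives $\mathrm E_t\tilde m=g$. Since $\|z\|^2\sim\mathrm{Beta}(d/2,3)$, the logarithmic gradient has second moment $2d(d+4)$. Hence $\mathrm E_t(\|\tilde m\|^*_\mu)^2\le V$, and truncation changes the mean by at most $400\alpha V/\kappa=400\vartheta^2\kappa$.

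Suppose that $a^i=\mu+\delta Sz$, where $SS^\top=\nabla^2R(\mu)^{-1}$ and $a^{-i}$ is independent of $z$. We claim that, for every matrix $B$,
$$|\mathrm E\langle M^i(a),\delta SBz\rangle|\le\min\{L\delta^2,4\delta\}\|B\|\le\vartheta^2\kappa\|B\|.\tag{5}$$
For the bound $L\delta^2$, subtract $M^i(\mu,a^{-i})$ and use $\|S\|\le1$, which follows from (B1). For the bound $4\delta$, note that $a^i+Sw/2$ is feasible for every unit vector $w$. Convexity and $|J^i|\le1$ then give $\|S^\top M^i(a)\|\le4$. Taking $B=I$ completes (2).

For (3), couple $X\sim\pi_x$ and $Y\sim\pi_y$ independently across players. Fix a player and let $r=\|y-x\|_x$. If $r\le1/2$, put
$$S=\nabla^2R(x)^{-1/2},\quad W=(S\nabla^2R(y)S)^{-1/2},\quad X^i=x+\delta Sz,\quad Y^i=y+\delta SWz.$$
The marginals are correct by rotational invariance. By (B1), both $\|I-W\|$ and $\|I-W^{-1}\|$ are at most $2r$. If $r>1/2$, draw $X^i$ and $Y^i$ independently. In either case, two applications of (5) give
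$$|\mathrm E\langle M^i(X)-M^i(Y),(X^i-x)-(Y^i-y)\rangle|\le4\vartheta^2\kappa\rho(x,y).$$
Now use $\mathrm E\langle M(X)-M(Y),X-Y\rangle\ge0$.

For (4), it suffices to treat one player with $r\le1/2$. After an affine change of variables, we compare $z$ with $b+Wz$, where $\|b\|=r/\delta$. Let $W_s=I+s(W-I)$ and $u(z)=W_s^{-1}(b+(W-I)z)$. For smooth $f$ with $|f|\le1$, integration by parts gives
$$\Big|\frac{d}{ds}\mathrm Ef(sb+W_sz)\Big|\le\mathrm E\Big[\frac{4\|z\|\|u(z)\|}{1-\|z\|^2}+|\mathrm{div}\,u|\Big]\le\frac{Cdr}{\delta}.$$
Integrate over $s\in[0,1]$. ∎

## 4 Convergence to a Nash Equilibrium

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let all players follow Algorithm 1. For every $t\ge T$, with probability at least $1-p$, the distribution of play $\pi_{\mu(t)}$ is an $\varepsilon$-Nash equilibrium. With the largest admissible $\delta$,*
$$T=O\left(\frac{d^2\nu^2\Lambda^{10}}{\varepsilon^2}\Big(1+\min\Big\{\frac{L\nu\Lambda^5}{\varepsilon},\frac{\nu^2\Lambda^{10}}{\varepsilon^2}\Big\}\Big)\right).$$
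*In particular, $T=O(d^2\Lambda^{15}/\varepsilon^3)$ on $\mathcal G(N,d)$.*

The next lemma, proved in Appendix A, describes the regularizer of stage $k$. Let $h(x)=\tau+\rho(c_k,x)$, and let $D(y,x)=\Psi(y)-\Psi(x)-\langle\nabla\Psi(x),y-x\rangle$.

**Lemma 1.** *For interior $x,y$ and $b\in A^i$:*

1. *$0\le P_c\le\Lambda$, $\|\nabla P_c(x)\|_x^*\le\Lambda$, $\|\nabla\Psi(x)\|_x^*\le1$, and $\langle\nabla\Psi(x),b-x\rangle\le2\eta\nu$.*
2. *$\nabla^2\Psi(x)\succeq\big(\frac\eta2+\frac{\kappa}{4h(x)}\big)\nabla^2R(x)$.*
3. *$\|y-x\|_x\le s\,h(y)+\frac{C}{s\kappa}D(y,x)$ for every $s\in(0,1]$.*
4. *If $\nabla\Psi(x^+)=\nabla\Psi(x)-w$ and $\|w\|_x^*\le\kappa/200$, then*
$$D(y,x^+)\le D(y,x)+\langle w,y-x\rangle+48h(x)(\|w\|_x^*)^2/\kappa.$$

The factor $h(x)$ in part 4 is essential: a player near her latest center contributes almost no noise.

### 4.1 Proof of Theorem 1

**Step 1: one round.** The update has the form in Lemma 1(4), with $w=\alpha(m+\nabla\Psi(\mu))$ and $\|w\|_\mu^*\le\kappa/400+\alpha\le\kappa/200$. By (2), every interior $y$ determined by the past satisfies
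$$\mathrm E_tD(y,\mu^+)\le D(y,\mu)+\alpha\langle g+\nabla\Psi(\mu),y-\mu\rangle+C\alpha\vartheta^2\kappa\big(h(\mu)+\|y-\mu\|_\mu\big).$$
By (1) and Lemma 1(3) with $s=1$, the last term is at most $C\alpha\vartheta^2(\kappa h(y)+D(y,\mu))$. Using the definition of $D$ and taking $c_0$ small, we obtain
$$\mathrm E_tD(y,\mu^+)\le\Big(1-\frac\alpha2\Big)D(y,\mu)+\alpha\big[\langle g,y-\mu\rangle+\Psi(y)-\Psi(\mu)\big]+C\alpha\vartheta^2\kappa h(y).\tag{6}$$

**Step 2: one stage.** At the start of stage $k$, choose $y=y_k$ such that
$$G^i(y)+\nabla\Psi^i(y^i)=0\quad\text{for all }i.\tag{7}$$
Such a point exists by Brouwer's theorem. Indeed, the map $x\mapsto(\arg\min\{\langle G^i(x),\cdot\rangle+\Psi^i\})_i$ is continuous, and its range lies in a compact convex subset of $\mathrm{int}A$ because $G$ is bounded. For measurability, take the lexicographically first solution. Define
$$\mathcal H_k=\sum_ih^i(y^i),\qquad \mathcal D_t=\sum_iD^i(y^i,\mu^i(t)).$$

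By convexity and (7), the brackets in (6) sum to at most $-\langle G(\mu)-G(y),\mu-y\rangle$. By (3) and Lemma 1(3), this is at most $C\vartheta^2(\kappa\mathcal H_k+\mathcal D_t)$. Consequently,
$$\mathrm E_t\mathcal D_{t+1}\le(1-\alpha/4)\mathcal D_t+C\alpha\vartheta^2\kappa\mathcal H_k.$$
The first iterate $\mu_0$ of the stage minimizes $\Psi$. Convexity of the cost and (2) give
$$D^i(y^i,\mu_0^i)\le\langle G^i(y),\mu_0^i-y^i\rangle\le2+\vartheta^2\kappa\le3.$$
After at least $n$ updates, therefore, $\mathrm E\mathcal D_t\le3N\tau^2+C\vartheta^2\kappa\,\mathrm E\mathcal H_k$. The first term is absorbed in the second because $N\tau\le\mathcal H_k$ and $\tau\le\vartheta^2\kappa$. Lemma 1(3) with $s=\vartheta$ now yields
$$\mathrm E\sum_i\rho(\mu^i(t),y_k^i)\le C\vartheta\,\mathrm E\mathcal H_k.\tag{8}$$

**Step 3: adding a regularizer.** For one player, write $y=y_k^i$, $y'=y_{k+1}^i$, $c=c_{k+1}$, $r=\|y-c\|_c$ and $r'=\|y'-c\|_c$. With $\Psi$ from stage $k$, put
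$$I_1=\langle\nabla\Psi(y')-\nabla\Psi(y),y'-y\rangle\ge0,\qquad I_2=\kappa\langle\nabla P_c(y'),y'-y\rangle\ge\kappa\varphi(r')(r'-r).$$
We claim that
$$I_1+I_2\ge\kappa\Big[\frac{\rho(c,y')-\tau}{6}-10\Lambda\rho(c,y)\Big].\tag{9}$$
There are three cases.

- If $r\le1/8$ and $r'\le1/4$, use $0\le\varphi\le\Lambda$ and $\varphi\ge1/6$ on $[\tau,1/4]$.
- If $r\le1/8$ and $r'>1/4$, then $\|y'-y\|_y\ge1/10$ by (B1). Lemma 1(2) and (B2) give $I_1\ge\eta/220\ge\kappa/6$, while $I_2\ge-\kappa\Lambda r$.
- If $r>1/8$, let $s=\|y'-y\|_{y'}$. Then $I_1+I_2\ge\kappa\Lambda\big(\frac{s^2}{1+s}-s\big)\ge-\kappa\Lambda$, which implies (9).

By (7), (3) and (1), the left sides of (9) sum to at most $C\vartheta^2\kappa\sum_i[\rho(c,y)+\rho(c,y')]$. Rearranging gives
$$\mathcal H_{k+1}\le C\Lambda\sum_i\rho(c_{k+1}^i,y_k^i)+3N\tau.$$
The point $c_{k+1}$ is the iterate after $n$ updates. Thus (8) gives $\mathrm E\mathcal H_{k+1}\le e^{-1}\mathrm E\mathcal H_k+3N\tau$ when $c_0$ is small. Since $\mathcal H_1\le2N$, we get $\mathrm E\mathcal H_\Lambda\le CN\tau$.

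**Step 4: every player is nearly optimal.** Let $y=y_\Lambda$. By convexity, (2), (7) and Lemma 1(1), the gain of player $i$ from deviating to $b$ under $\pi_y$ is at most
$$\langle G^i(y),y^i-b\rangle+\vartheta^2\kappa\le2\eta\nu+\vartheta^2\kappa\le\varepsilon/2.$$
For $t\ge T$, inequalities (4) and (8) and the choice of $\Lambda$ give
$$\mathrm E\,\mathrm{TV}(\pi_{\mu(t)},\pi_y)\le CdN\tau/\delta\le\varepsilon p/8.\tag{10}$$
Deviation gains change by at most four times the total variation distance, so Markov's inequality proves the first assertion. The bound on $T$ follows by substituting the parameters. ∎

**Corollary 1.** *In Example 2, the mixed-strategy profile $\mu(t)$ is an $\varepsilon$-Nash equilibrium with probability at least $1-p$ after $O(k^4\Lambda^{10}/\varepsilon^2)$ rounds.*

This holds because $\pi_\mu$ has mean $\mu$ and the costs are multilinear. A smaller sampling radius gives a guarantee for the realized actions themselves.

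**Corollary 2.** *On $\mathcal G(N,d)$, take $\delta=\vartheta^2\kappa/4$, so that $T=\tilde O(d^2/\varepsilon^4)$. For every $t\ge T$, with probability at least $1-p$, the action $a(t)$ is a pure $\varepsilon$-Nash equilibrium.*

*Proof.* Under $\pi_y$, the vector $M^i(a)$ is a $\delta$-Lipschitz function of $N$ independent points on the unit sphere of $\mathbb R^{d+6}$. By the concentration bounds in Appendix C, $\|M^i(a)-G^i(y)\|\le2\delta\sqrt\Lambda$ for all $i$, except with probability $Ne^{-2\Lambda}$. On this event, $\langle M^i(a),a^i-b\rangle\le4\delta\sqrt\Lambda+\delta+2\eta\nu\le\varepsilon$. Now apply (10). ∎

**Remark 1.** Suppose only that $(w_iM^i)_i$ is monotone for some unknown weights $w_i\ge1$. Weighting every sum in the proof gives Theorem 1 with $N$ replaced by $\sum_iw_i$ inside the logarithm.

## 5 No-regret Property of the Algorithm

**Theorem 2.** *Under Assumption 1, let player $i$ follow Algorithm 1 while the others play arbitrarily. For every $b\in A^i$ and $T'\ge T$,*
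$$\frac1{T'}\,\mathrm E\sum_{t=1}^{T'}\big[J^i(a(t))-J^i(b,a^{-i}(t))\big]\le\varepsilon.$$

*Proof.* In a stage with first iterate $\mu_0$, let $y=(1-\tau)b+\tau\mu_0$. By (B3) and Lemma 1(1),
$$D(y,\mu_0)=\Psi(y)-\min\Psi\le\eta\nu\Lambda+\kappa\Lambda^2\le\varepsilon/8.$$
Summing (6) over the $n'$ rounds of this stage gives
$$\mathrm E\sum\langle g,\mu-y\rangle\le(\alpha^{-1}+n')\varepsilon/8+C\vartheta^2\kappa n'.$$
By convexity and (2), the conditional expected regret of a round is at most $\langle g,\mu-y\rangle+\vartheta^2\kappa+2\tau$. Sum over the stages and use $\Lambda/\alpha\le T'$. ∎

On $\mathcal G(N,d)$, one tuning for a given horizon $T$ therefore makes both the equilibrium error and the average regret $\tilde O((d^2/T)^{1/3})$. This includes comparators on the boundary.

## 6 Optimality of the Rate

A *query algorithm* adaptively chooses joint actions, observes the exact costs of all players, and outputs a product distribution. This includes every payoff-based learning rule, with or without communication.

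**Theorem 3.** *There are absolute constants $C,\varepsilon_0>0$ with the following property. Let $d\ge1$ and $\ell=\log(d/\varepsilon)$, and suppose that $\varepsilon\le\min\{\varepsilon_0,\ell^{-C}\}$ and $N\ge e^{\ell^2}$. For every randomized algorithm making at most $d^2/(\varepsilon^3\ell^C)$ queries, there is a game in $\mathcal G(N,d)$ on which its output is an $\varepsilon$-Nash equilibrium with probability less than $1/2$.*

In the hard game, many pairs of players must each locate a hidden vector. A penalty ties the two members of a pair together, so neither gains much by moving alone. Further players, called gates, release a small fraction of the pairs, including a group that is doing essentially no better than average. An equilibrium therefore requires the *average* pair to have learned its vector.

The signal about the hidden vectors disappears when too many pairs explore at once, which makes this learning slow. The rule for releasing pairs can fail, but finding a failure requires solving a hard fixed-point problem.

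In this section the parameter symbols are redefined. We write $|\cdot|$ for the root mean square norm of a list of numbers or vectors. A *$\gamma$-fixed point* of $f$ is a point $z$ with $|f(z)-z|\le\gamma$. The following two lemmas are proved in Appendix B.

**Lemma 2.** *There are $\gamma,c_1\in(0,1)$ such that the following holds for large $m$. For every randomized algorithm making at most $2^{c_1m}$ evaluations, there is an $m^3$-Lipschitz map $f:[0,1]^m\to[0,1]^m$ for which it evaluates a $\gamma$-fixed point with probability at most $1/10$.*

Put $q=(1-3\gamma^2/8)^{1/2}$.

**Lemma 3.** *Given an $m^3$-Lipschitz $f:[0,1]^m\to[0,1]^m$ and $\zeta>0$, there is a $Cm^3/\zeta$-Lipschitz map $\psi:\mathbb R^{2m}\to[0,1]^{2m}$ whose entries always have mean at most $q^2$. Computing $\psi(w)$ takes one evaluation of $f$. If this evaluation is not at a $\gamma$-fixed point, then:*

1. *at most a fraction $q^2$ of the entries of $\psi(w)$ are nonzero;*
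2. *some index $b$ has $\psi_b(w)=1$ and $w_b\le\operatorname{mean}(w)+\zeta$.*

### 6.1 Proof of Theorem 3

It suffices to build games whose costs and Lipschitz constant are bounded by an absolute constant. We can then rescale the costs and $\varepsilon$, and add players with zero cost. Set
$$m=\lceil\ell^2\rceil,\quad \sigma=\ell^{-1},\quad \zeta=\ell^{-4},\quad \lambda=\varepsilon\ell^3,\quad \theta=\varepsilon\ell^{30},\quad r=\sqrt{8\theta}.$$
By the hypotheses, $\ell$ is large and $\theta$ is small. Fix an algorithm making $T\le d^2/(\theta^3\ell^3)$ queries. The map $f$ will be chosen in Step 4.

**Step 1: the rule for releasing pairs.** Let $K$ be the largest integer with $\lambda q^{-2K}\le1$, so $K=O(\ell)$. Take a complete $2m$-ary tree of depth $2K$, with $n$ leaves. For a vector indexed by the leaves, let $E_k$ average it within each node of depth $k$. We call the nodes of depth $K$ *blocks*.

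Given $u\in\mathbb R^n$, apply $\psi$ at every internal node to the averages of $u$ over its children. Let $\psi_k(u)\in[0,1]^n$ assign to each leaf the value received by its ancestor at depth $k$. Then $E_{k-1}\psi_k\le q^2$. Call $u$ *regular* if none of the evaluations of $f$ involved is at a $\gamma$-fixed point. Define
$$b_k=q^{2K-k},\qquad \omega_k=\prod_{i=1}^k\psi_i,\qquad g^*(u)=(1-q)\sum_{k=K}^{2K}b_k\omega_k(u)\in[0,1]^n.$$

Let $\Pi_K=E_K$, and let $\Pi_k=E_k-E_{k-1}$ for $k>K$. These are mutually orthogonal projections. Set
$$Q=\lambda\sum_{k=K}^{2K}b_k^{-2}\Pi_k=\sum_{k=K}^{2K}w_kE_k,\qquad |v|_Q^2=\frac1n\langle v,Qv\rangle.$$
Summation by parts gives $w_k\ge0$, $\sum_kw_k=\lambda q^{-2K}\le1$, and $w_K\ge q^2(1-q^2)$.

Writing $\Delta$ for the difference between two inputs or their images, we claim that
$$|\Delta g^*|_Q^2\le\theta|\Delta u|^2.\tag{11}$$
For $l\ge k$, telescope $\Delta\omega_l$ into terms $(\Delta\psi_i)W$, where $W\in[0,1]^n$ is a product of the other factors, each evaluated at one of the two inputs. Averaging successively from the deepest level gives $E_k(W^2)\le E_kW\le q^{2(l-k-1)}$. The conditional Cauchy–Schwarz inequality and Lemma 3 then give
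$$|E_k\Delta\omega_l|\le q^{l-k-1}\sum_{i\le l}|\Delta\psi_i|\le Cq^{l-k}K\ell^{10}|\Delta u|.$$
Since $\Pi_k\omega_l=0$ for $K\le l<k$,
$$|\Delta g^*|_Q\le\sqrt\lambda\sum_{K\le k\le l\le2K}q^{k-l}|E_k\Delta\omega_l|\le C\sqrt\lambda\,\ell^{13}|\Delta u|.$$
This proves (11).

**Step 2: the game.** Let $H=\lceil nd/\varepsilon\rceil^{C_1}$ for a large absolute integer $C_1$. Each $(j,h)\in[n]\times[H]$ has a hidden vector $e_{jh}$ in the unit ball and three players. Two of them choose $x_{jh}$ and $y_{jh}$. The third, the gate, chooses $g_{jh}\in[0,2]$, defined as one plus the first coordinate of her action. The number of players is $3nH=e^{O(\ell\log\ell)}\le e^{\ell^2}$.

Put $s_{jh}=x_{jh}-y_{jh}$ and $S=|s|$, and define
$$S_j^2=\frac1H\sum_h\|s_{jh}\|^2,\qquad g_j=\frac1H\sum_hg_{jh},\qquad u_j=\frac1H\sum_h\langle e_{jh},x_{jh}\rangle.$$
With $g=(g_j)_j$, consider the convex function
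$$\Phi=\frac1{2n}\sum_j(S_j-8g_j-\sqrt\varepsilon)_+^2+\frac12(S-r)_+^2+\frac12|g|_Q^2+\frac\theta2(|x|^2+|y|^2).$$
Let $\chi$ be a smooth $[0,1]$-valued function that equals $1$ on $[0,r]$ and $0$ on $[2r,\infty)$, with $|\chi'|\le2/r$ and $|\chi''|\le C/r^2$.

The cost of player $i$ is $nH[\Phi(a)-\Phi(0,a^{-i})]$ plus one further term. For the players choosing $x_{jh}$, $y_{jh}$ and $g_{jh}$, respectively, this term is
$$-\theta\chi(S)\langle e_{jh},s_{jh}\rangle,\qquad \theta\chi(S)\langle e_{jh},s_{jh}\rangle,\qquad -g_{jh}(Qg^*(u))_j.$$
Let $k_j=(1-(8g_j+\sqrt\varepsilon)/S_j)_+$ and $k_0=(1-r/S)_+$, both equal to zero when the denominator vanishes. Dropping the indices $jh$, the pseudo-gradient is
$$\begin{aligned}
M^x&=(k_j+k_0)(x-y)+\theta(x-\chi(S)e)-\mathcal R,\\
M^y&=(k_j+k_0)(y-x)+\theta(y-\chi(S)e)-\mathcal R,\\
M^g&=(Q(g-g^*(u)))_j-8k_jS_j,
\end{aligned}\tag{12}$$
where $\mathcal R=\theta\chi'(S)\langle e,s\rangle s/(nHS)$. The entries and the Lipschitz constant of the list $\mathcal R$ are $O(r^{-3}/H)$.

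By (12), each player's gradient, and hence her cost, is bounded by $C$. Also $M$ is $C$-Lipschitz. Indeed, the penalty gradients are built from projections onto balls with Lipschitz radii, $\|Q\|\le1$, $\theta|\chi'|\le1$, and (11) applies with $|\Delta u|\le|\Delta x|$.

To check monotonicity, put $B=|\Delta(S-r)_+|$ and $Z^2=|\Delta x|^2+|\Delta y|^2$. The map $s\mapsto k_0s$ is the identity minus a projection onto a ball, so it is firmly nonexpansive. Its contribution to $\langle\Delta M,\Delta a\rangle/(nH)$ is therefore at least $B^2$. The first term of $\Phi$ contributes a nonnegative amount. Hence
$$\frac{\langle\Delta M,\Delta a\rangle}{nH}\ge\theta Z^2+\Big[B^2-\frac{2\sqrt2\,\theta}{r}BZ\Big]+\Big[|\Delta g|_Q^2-|\Delta g|_Q|\Delta g^*|_Q\Big]-\frac\theta4Z^2,$$
where the last term accounts for $\mathcal R$. Each bracket is at least $-\theta Z^2/4$, by $r^2=8\theta$ and (11). The game is monotone, and in particular each cost is convex in its player's action.

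**Step 3: an equilibrium must correlate with the hidden vectors.** Assume that
$$\max_{j,h}\|e_{jh}\|\le1,\qquad \frac1H\sum_h\|e_{jh}\|^2\ge0.9\sigma^2\quad\text{for all }j.\tag{13}$$
Let $\pi$ be an $\varepsilon$-Nash equilibrium. In this step, $S_j^2$, $S^2$, $g_j$ and $u_j$ denote their expectations under $\pi$, and all coefficients are evaluated at these values. We prove that
$$u\text{ regular}\quad\Longrightarrow\quad\operatorname{mean}(u)\ge\sigma^2/2.\tag{14}$$

*Freezing the coefficients.* Each leaf aggregate is an average of $H$ independent bounded variables, and one deviation changes it by $O(1/H)$. The coefficients in (12) are Lipschitz in these aggregates, with constants polynomial in $n/\varepsilon$. Integrating (12) along a deviation shows that freezing the coefficients and deleting $\mathcal R$ changes every expected gain by at most $(n/\varepsilon)^C/\sqrt H\le\varepsilon$. Thus $\pi$ is a $2\varepsilon$-equilibrium of the frozen game.

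*The pairs.* Let $k=k_j+k_0$, and let bars denote means. The frozen best response of the $x$-player is $x^\circ=(k\bar y+\theta\chi e)/(k+\theta)$, which is feasible. Therefore
$$\mathrm E\|x-x^\circ\|^2\le4\varepsilon/(k+\theta),\tag{15}$$
and the same holds for $y$. Since $x^\circ-y^\circ$ is a nonpositive multiple of $\bar x-\bar y$, we get $\|\bar x-\bar y\|^2\le16\varepsilon/(k+\theta)$. Adding the two variances and averaging over $h$ gives $k_jS_j^2\le24\varepsilon$. It follows that
$$S_j\le8g_j+6\sqrt\varepsilon,\qquad 8k_jS_jg_j\le24\varepsilon.\tag{16}$$

*The gates.* Put $z=g-g^*(u)$. Averaging the gates' equilibrium inequalities over $h$ and using (16) gives
$$(Qz)_j(g_j-g')\le26\varepsilon\qquad\text{for all }j\text{ and }g'\in[0,2].\tag{17}$$

*The signal is switched on.* On a block with $\omega_K=0$ we have $g^*=0$, so $Qz\ge w_KE_Kg$. Taking $g'=0$ at a leaf maximizing $g_j$ within the block gives $E_K(g^2)\le26\varepsilon/w_K$. By regularity, the remaining blocks form a fraction at most $q^{2K}\le\lambda/q^2$. Using (16) on the former blocks and $S_j\le2$ on the latter, we obtain $S^2\le C\lambda<r^2$. Hence $k_0=0$ and $\chi=1$.

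*Some group is released.* By Lemma 3(2), there is a path from the root to a leaf $j$ along which every $\omega_k$ equals $1$, and such that
$$u_j\le\operatorname{mean}(u)+2K\zeta.\tag{18}$$
Let $z_{(k)}$ be the average of $z$ over the node of depth $k$ on this path. We show by induction that $|z_{(k)}|\le(1-q)b_k/2$ for $K\le k\le2K$.

Averaging (17) over the block on the path, with $g'=g^*$, gives $\lambda b_K^{-2}z_{(K)}^2\le26\varepsilon$. This proves the case $k=K$.

Suppose the bound holds at depth $k<2K$. On that node $(1-q)b_k\le g^*\le1$, so $g'=g^*+z_{(k)}$ is feasible. Averaging (17) over the node and using orthogonality gives
$$\lambda\sum_{l>k}b_l^{-2}E_k\big[(\Pi_lz)^2\big]\le26\varepsilon.$$
The node has $2m$ children, so
$$|z_{(k+1)}-z_{(k)}|\le b_{k+1}\sqrt{52m\varepsilon/\lambda}\le(1-q)^2b_{k+1}/2.$$
Since $b_k=qb_{k+1}$, the induction is complete.

At the leaf, $g_j\ge1-q^{K+1}-1/2\ge1/4$, and thus $k_j=0$. Now (15) gives $\mathrm E\|x_{jh}-e_{jh}\|^2\le4\ell^{-30}$. By (13), $u_j\ge0.9\sigma^2-2\ell^{-15}$. As $K\zeta=O(\ell^{-3})$, inequality (18) proves (14).

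**Step 4: the output is regular.** Consider first an idealized experiment. Draw the $e_{jh}$ independently from $\mathcal N(0,\sigma^2I/d)$. Gaussian tail bounds and Chebyshev's inequality show that (13) holds with probability $1-o(1)$ as $\ell\to\infty$.

Add a term $\xi^i(a^{-i})$ to the cost of each player $i$. Its values are independent $\mathcal N(0,\sigma^2)$ variables for distinct players and arguments, drawn when first needed. Such terms affect neither $M$ nor the deviation gains.

We can simulate this experiment, and evaluate $g^*(\mathrm E_\pi u)$ for the output $\pi$, using at most $n(T+1)\le2^{c_1m}$ evaluations of $f$. By Lemma 2, we can therefore fix $f$ so that $\mathrm E_\pi u$ is regular with probability at least $9/10$.

**Step 5: the output has little correlation with the hidden vectors.** Give the algorithm two kinds of extra information. Reveal $u$ at every query. Also, whenever a query differs from an earlier one in exactly one player's action, reveal the hidden vector of that player's triple. Together these are at most $nT+dT^2$ exact linear measurements of the stacked vector $e$.

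The gates' costs then carry no further information about $e$. Neither does a cost whose argument $a^{-i}$ has occurred before. Every remaining observation is a known number plus $\pm\theta\chi(S)\langle e_{jh},s_{jh}\rangle$ plus fresh $\mathcal N(0,\sigma^2)$ noise. In each query, the squared norms of these measurement vectors sum to at most $8\theta^2r^2nH=64\theta^3nH$.

The posterior law of $e$ is thus Gaussian, with covariance $\Sigma\preceq\sigma^2I/d$. A measurement with vector $v$ and noise variance $\varsigma^2$ reduces $\operatorname{tr}\Sigma$ by $\|\Sigma v\|^2/(v^\top\Sigma v+\varsigma^2)$. This is at most $\sigma^2/d$ for an exact measurement, and at most $\sigma^2\|v\|^2/d^2$ for a noisy one. By the law of total variance, the final posterior mean $\hat e$ satisfies
$$\mathrm E|\hat e|^2\le\frac{64\sigma^2\theta^3T}{d^2}+\frac{2T^2}{H}=O(\ell^{-5}).$$
Given the history and the algorithm's randomness, the output means $\bar x_{jh}$ are fixed vectors in the unit ball. Therefore
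$$\mathrm E\big[\operatorname{mean}(\mathrm E_\pi u)^2\big]\le\mathrm E|\hat e|^2+1/H=O(\ell^{-5}).$$
The conclusion of (14) consequently has probability $O(1/\ell)$. Combining this with Step 4, the probability that (13) holds and the output is an $\varepsilon$-Nash equilibrium is at most $1/10+o(1)$.

**Step 6: a deterministic game.** It remains to replace each $\xi^i$ by a bounded smooth function. Take a uniformly shifted cubic grid of mesh $\varrho$ in the space of $a^{-i}$. Give each cell an independent $\mathcal N(0,\sigma^2)$ value clipped to $[-1,1]$. Multiply it by a smooth $[0,1]$-valued bump supported in the cell and equal to $1$ on the concentric cube of side $\varrho(1-\varrho)$.

This experiment can be coupled to agree with the idealized one unless one of the following occurs: an observed value is clipped, two distinct arguments share a cell, or an argument misses the inner cubes. The first event has probability $o(1)$. The idealized experiment makes finitely many queries and is independent of the shift, so the other two probabilities tend to zero as $\varrho\to0$.

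For small $\varrho$, the success probability conditional on (13) is therefore below $1/2$. Some realization of $e$ and the functions $\xi^i$ gives the required game. ∎

**Remark 2.** The terms $\xi^i$ are smooth but can have large derivatives, which Assumption 1 permits. If payoffs instead carry independent $\mathcal N(0,\sigma^2)$ noise, these terms and Step 6 can be omitted, and the same bound follows.

## 7 Conclusions

With polylogarithmic dependence on the number of players, learning an $\varepsilon$-Nash equilibrium of a smooth monotone game from payoffs takes $d^2/\varepsilon^3$ rounds up to logarithmic factors. Independent no-regret learners attain this bound, and central coordination cannot improve it.

We have not optimized the powers of the logarithms. The lower bound uses quasi-polynomially many players, so it does not exclude a better exponent of $\varepsilon$ at a polynomial cost in $N$. The optimal rate for pure approximate equilibria also remains to be determined.

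## References

1. T. Tatarenko, M. Kamgarpour. Bandit learning in convex non-strictly monotone games. arXiv:2009.04258.
2. M. Bravo, D. Leslie, P. Mertikopoulos. Bandit learning in concave $N$-person games. NeurIPS, 2018.
3. W. Ba, T. Lin, J. Zhang, Z. Zhou. Doubly optimal no-regret online learning in strongly monotone games with bandit feedback. arXiv:2112.02856.
4. J. Dong, B. Wang, Y. Yu. Uncoupled and convergent learning in monotone games under bandit feedback. arXiv:2408.08395.
5. Y. Cai, C. Daskalakis. On minmax theorems for multiplayer games. SODA, 2011.
6. B. Yardim, S. Cayci, N. He. A variational inequality approach to independent learning in static mean-field games. arXiv:2502.00915.
7. C. Fiegel, P. Ménard, T. Kozuno, M. Valko, V. Perchet. Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242.
8. A. Maiti et al. Efficient uncoupled learning dynamics with $\tilde O(T^{-1/4})$ last-iterate convergence in bilinear saddle-point problems over convex sets under bandit feedback. arXiv:2602.21436.
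9. P. Goldberg, A. Roth. Bounds for the query complexity of approximate equilibria. ACM Trans. Econ. Comput. 4(4), 2016.
10. A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. FOCS, 2016. arXiv:1606.04550.
11. A. Flaxman, A. Kalai, H. B. McMahan. Online convex optimization in the bandit setting. SODA, 2005.
12. A. Saha, A. Tewari. Improved regret guarantees for online smooth convex optimization with bandit feedback. AISTATS, 2011.
13. S. Bubeck, Y. T. Lee, R. Eldan. Kernel-based methods for bandit convex optimization. STOC, 2017.
14. A. Bakhtiari, K. Jamieson, T. Lattimore, L. Ratliff. Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret. arXiv:2611.33531.
15. J. Abernethy, E. Hazan, A. Rakhlin. Competing in the dark. COLT, 2008.
16. Z. Allen-Zhu. How to make the gradients small stochastically. NeurIPS, 2018.
17. L. Chen, L. Luo. Near-optimal algorithms for making the gradient small in stochastic minimax optimization. JMLR, 2024.
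18. R. Bassily, C. Guzmán, M. Menart. Private algorithms for stochastic saddle points and variational inequalities: beyond Euclidean geometry. arXiv:2411.05198.
19. A. Jacobsen, A. Cutkosky. Parameter-free mirror descent. COLT, 2022.
20. M. Hirsch, C. Papadimitriou, S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. J. Complexity 5, 1989.
21. N. Rajaraman, Y. Han. The price of hidden curvature: improved lower bounds for bandit convex optimization. arXiv:2607.18652.
22. Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.
23. M. Ledoux. *The Concentration of Measure Phenomenon*. AMS, 2001.

## Appendix A. Proof of Lemma 1

*Part 2.* Let $r=\|x-c\|_c\le1/2$. The function $P_c$ is $C^2$, and the eigenvalues of its Hessian relative to $\nabla^2R(c)$ are $\varphi'(r)$ and $\varphi(r)/r$. Since
$$\frac r{r+\tau}\le\log(1+r/\tau)\le\Lambda,\qquad (1-2r)^2\ge1-4r,$$
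both eigenvalues are at least $(r+\tau)^{-1}-8\Lambda$. By (B1),
$$\nabla^2P_c(x)\succeq\Big(\frac1{4(\rho(c,x)+\tau)}-32\Lambda\Big)\nabla^2R(x).$$
This also holds for $r>1/2$, where the left side vanishes. Sum over the at most $\Lambda$ centers and use $32\Lambda^2\kappa=\eta/2$.

*Part 1.* The bounds on $P_c$ follow from $0\le\varphi(r)\le(1-2r)_+^2\Lambda$ and (B1). By (B3), $\|\nabla\Psi(x)\|_x^*\le\eta\sqrt\nu+\kappa\Lambda^2\le1$. Convexity and (B3) give
$$\langle\nabla\Psi(x),b-x\rangle\le2\big[\Psi(\tfrac{x+b}2)-\Psi(x)\big]\le2(\eta\nu\log2+\kappa\Lambda^2)\le2\eta\nu.$$

*Part 3.* We may assume $r:=\|y-x\|_x>s\,h(y)$. Take $x'\in[x,y]$ with $r':=\|x'-x\|_x=\min(r,1)/2$. Since $h\le2$, we have $r'\ge s\,h(y)/4$. On $[x,x']$, (B1) and (1) give $\nabla^2R\succeq\nabla^2R(x)/4$ and $h\le C(h(y)+r')$. By convexity and part 2,
$$D(y,x)\ge\frac r{r'}D(x',x)\ge\frac{\kappa rr'}{C(h(y)+r')}\ge\frac{s\kappa r}C.$$

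*Part 4.* Consider $x'\in[x,x^+]$ with $r:=\|x'-x\|_x\le h(x)/4$. On $[x,x']$ we have $h\le3h(x)$ and $\nabla^2R\succeq\nabla^2R(x)/4$. Part 2 and convexity along the segment give
$$\frac{\kappa r^2}{48h(x)}\le\langle\nabla\Psi(x')-\nabla\Psi(x),x'-x\rangle\le r\|w\|_x^*.$$
Thus $r\le48h(x)\|w\|_x^*/\kappa<h(x)/4$. By continuity, this bound holds along the whole segment, including $x^+$. Finally,
$$D(y,x^+)=D(y,x)+\langle w,y-x\rangle+D(x,x^+),$$
and $D(x,x^+)\le\|w\|_x^*\|x^+-x\|_x$. ∎

## Appendix B. Proofs of Lemmas 2 and 3

**Proof of Lemma 2.** This fixed-point bound underlies [10]. We deduce it from the game statement quoted in Appendix C.

Take an $m$-player game with actions $0,1$ and payoffs in $[0,1]$. For a mixed profile $z\in[0,1]^m$, let $U_b(z)$ be player $b$'s expected advantage of action $1$ over action $0$. Put $f_0(z)=\mathrm{Proj}_{[0,1]^m}(z+U(z))$. Player $b$'s deviation gain is at most $|f_0(z)_b-z_b|$.

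At each point of the grid of mesh $m^{-2}$, estimate each $U_b$ from $m^3$ samples, drawn only when needed, and form the corresponding value of $f_0$. By Hoeffding's inequality and a union bound, all estimates have error $o(1)$ with probability $1-o(1)$.

Interpolate linearly on the standard triangulation of the grid, whose simplices follow paths of coordinate steps. The resulting map $f$ has partial derivatives bounded by $m^2$, so it is $m^3$-Lipschitz. Each coordinate of $f_0$ varies by $O(1/m)$ on a cell, so $f$ is uniformly $o(1)$-close to $f_0$. One evaluation of $f$ costs polynomially many payoff queries.

At a $\gamma$-fixed point of $f$, the root mean square deviation gain is at most $2\gamma$. For small $\gamma$, this is a solution to the problem in Appendix C. If the lemma failed, a constant number of repetitions would solve that problem with probability $0.99$ using $2^{c_1m}\mathrm{poly}(m)$ queries. This is impossible for small $c_1$. ∎

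**Proof of Lemma 3.** Write $w=(w_b^+,w_b^-)_{b\le m}$, and set
$$z=(w^+-w^-)/\zeta,\qquad \bar z=\mathrm{Proj}_{[0,1]^m}z,\qquad v=z-f(\bar z),$$
$$\tilde\psi_b^\pm=\mathrm{Proj}_{[0,1]}(1\mp2v_b/\gamma),\qquad \psi=\tilde\psi\,\min\{1,q^2/\operatorname{mean}(\tilde\psi)\}.$$
Every pair of entries of $\tilde\psi$ contains a $1$, so $\operatorname{mean}(\tilde\psi)\ge1/2$. The Lipschitz bound and the bound on the mean follow.

Suppose $|\bar z-f(\bar z)|>\gamma$. The coordinates of this difference lie in $[-1,1]$, so at least a fraction $3\gamma^2/4$ of them have magnitude at least $\gamma/2$. For those coordinates $|v_b|\ge\gamma/2$, and one entry of the pair vanishes. This proves part 1 and shows that $\psi=\tilde\psi$.

For part 2, choose a pair whose average is at most $\operatorname{mean}(w)$. If $v_b\le0$, then $\psi_b^+=1$ and $w_b^+\le w_b^-+\zeta$. If $v_b>0$, then $\psi_b^-=1$ and $w_b^-\le w_b^+$. ∎

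## Appendix C. Supporting Theorems

**Self-concordant barriers** [22, Chapter 4]. Let $R$ be a $\nu$-self-concordant barrier for a convex body, let $x$ be an interior point, and put $r=\|y-x\|_x$.

- **(B1)** If $r<1$, then $y$ is interior and $(1-r)\|\cdot\|_x\le\|\cdot\|_y\le(1-r)^{-1}\|\cdot\|_x$.
- **(B2)** For interior $y$, $\langle\nabla R(y)-\nabla R(x),y-x\rangle\ge r^2/(1+r)$.
- **(B3)** $\|\nabla R(x)\|_x^*\le\sqrt\nu$. Moreover, $R(x+s(b-x))\le R(x)-\nu\log(1-s)$ for every $b$ in the body and $0\le s<1$.

**Concentration** [23]. A product of unit spheres in $\mathbb R^{d+6}$ has Ricci curvature $d+4$. Under the uniform measure, every $1$-Lipschitz function $F$ on it satisfies $\operatorname{Var}F\le1/(d+4)$ and $\Pr\{F\ge\mathrm EF+s\}\le e^{-(d+4)s^2/2}$ for $s\ge0$.

**Query complexity** [10, Corollary 1.9]. There are constants $\varepsilon_1,\delta_1>0$ with the following property. In $m$-player games with two actions per player and payoffs in $[0,1]$, any bounded-error randomized algorithm needs $2^{\Omega(m)}$ payoff queries to find a mixed profile in which at least a fraction $1-\delta_1$ of the players have deviation gain at most $\varepsilon_1$.
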